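\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\PP}{\mathscr P}
\newcommand{\EE}{\mathscr S}
\newcommand{\CC}{\mathscr C}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\DF}{\mathcal D}
\newcommand{\m}{\mathsf m}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\grad}{\boldsymbol\nabla}

\numberwithin{equation}{section}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}

\begin{document}

\title[Gauss--Bonnet and volume measures of Wasserstein spaces]{The Gauss--Bonnet measure and the volume measure\\ of the Wasserstein space\\ over a closed Riemannian manifold}
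\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a volume measure on the $L^2$-Wasserstein space over a closed Riemannian manifold from the Wasserstein distance alone. We show that the proper faces of this space, in the sense of metric convexity, are the symmetric products of the manifold, and we pass to the limit in their curvature measures. The absolute Gauss--Bonnet measures converge to a Dirichlet--Ferguson measure, whose intensity is the absolute value of the Euler form. The absolute Wills measures converge to a finite measure with full support. This measure obeys a Weyl law matching the metric entropy of every ball, and its Dirichlet integral is closable. Over a locally homogeneous manifold with non-zero Euler characteristic, the resulting Brownian motion is the Dirichlet--Ferguson diffusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

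The volume of a Riemannian manifold is determined by its distance. We construct a measure on the Wasserstein space that is determined by the distance in the same sense, and we compute it. The Dirichlet--Ferguson measure, which L.~Dello Schiavo \cite{DS22} chose as a substitute for the volume, comes out of the computation as the Gauss--Bonnet measure of the space.

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $d\ge1$, with volume measure $\m$ and Euler characteristic $\chi$. Its Lipschitz--Killing curvatures are $\kappa_0,\dots,\kappa_d$. Thus $\kappa_d=1$, $\kappa_j=0$ if $d-j$ is odd, and $\kappa_0$ is the Gauss--Bonnet--Chern integrand. We set
\[
\beta:=\int_M|\kappa_0|\dd\m .
\]
Let $\PP=(\PP(M),W_2)$ be the Wasserstein space, and let
\[
\EE_N:=\Big\{\tfrac1N\textstyle\sum_{i=1}^N\delta_{x_i}: x_1,\dots,x_N\in M\Big\}\subset\PP .
\]
The set $\EE_N$ is a Riemannian polyhedron, so it carries curvature measures $C_k(\EE_N)$, see \S\ref{ss:curv}. They range from the Gauss--Bonnet measure, $k=0$, to the Riemannian volume, $k=Nd$. The \emph{Wills measure} $\WW_\lambda:=\sum_k\lambda^kC_k$ adds them up, with $1/\lambda$ as the unit of length.

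We write $|\cdot|$ for the total variation measure, $\DF_\alpha$ for the Dirichlet--Ferguson measure with intensity $\alpha$ \cite{Fer73}, and $\mathcal N(A,\eps)$ for the least number of $\eps$-balls covering $A\subset\PP$. If $\rho$ is the density of the absolutely continuous part of $\mu\in\PP$, we set
\[
\ZZ(\mu):=\int_M\rho^{\frac d{d+2}}\dd\m,\qquad c_d:=\tfrac{d+2}d\,\Gamma\big(1+\tfrac d2\big)^{\frac2{d+2}} .
\]

\begin{mthm}
The proper faces of the metric space $\PP$ are the sets $\EE_N$, $N\ge1$. For every $\lambda\ge0$ the narrow limit
\[
\vol_\lambda:=\lim_{N\to\infty}N^{1-\beta}\,\big|\WW_\lambda(\EE_N)\big|
\]
exists and is a finite measure on $\PP$. It is preserved by every isometry between Wasserstein spaces over closed manifolds. If $\beta>0$, then
\[
\vol_0=\frac1{\Gamma(\beta)}\,\DF_{|\kappa_0|\m}.
\]
For $\lambda>0$ the following hold.
\begin{enumerate}[(i)]
\item The measure $\vol_\lambda$ has full support. It is equivalent to $\DF_{|\kappa_0|\m}$ if $\kappa_0\ne0$ a.e. It is concentrated on finitely supported measures if $\kappa_0\equiv0$, in particular if $d$ is odd.
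\item For every open ball $B\subset\PP$,
\[
\lim_{\lambda\to\infty}\lambda^{-\frac{2d}{d+2}}\log\vol_\lambda(B)=c_d\sup_B\ZZ .
\]
For all large $\lambda$, the quantities $\log\vol_\lambda(B)$ and $\inf_{\eps>0}\big(\log\mathcal N(B,\eps)+\lambda^2\eps^2\big)$ agree up to a factor bounded in terms of $d$ only.
\item The form $\frac12\int\|\grad u\|^2\dd\vol_\lambda$ given by Otto's gradient is closable on cylinder functions. Its closure is a regular strongly local Dirichlet form with the Rademacher property. If $M$ is locally homogeneous and $\chi\neq0$, the associated process is the Dirichlet--Ferguson diffusion with parameter $\beta=|\chi|$.
\end{enumerate}
\end{mthm}

\section{Motivations and main results}

\subsection{Volume measures on $\PP$}
A Brownian motion on $\PP$ needs a reference measure, and it is a long-standing problem to find one that deserves to be called the Riemannian volume; see \cite[\S2.1]{DS22} and \cite[\S1.2.2]{DS24}. The candidates include the entropic measure of M.-K.~von Renesse and K.-T.~Sturm \cite{vRS09,Stu24}, the Dirichlet--Ferguson measure \cite{DS22}, and the images of Gaussian measures of P.~Ren and F.-Y.~Wang \cite{RW24}. Each is introduced by a probabilistic ansatz, and its compatibility with $W_2$ is studied afterwards.

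Compatibility does not single out a measure. Assign any law to the masses of a purely atomic measure, and place the atoms independently and uniformly. For $d\ge2$, closability and the Rademacher property then hold \cite[Thm.~1.6]{DS24}. What is missing is a rule that produces the measure from the distance.

The obvious rule fails. The normalized Riemannian volume of $\EE_N$ is the law of the empirical measure of $N$ uniform points, so it converges to the Dirac mass at $\overline\m:=\m/\m(M)$. Convex bodies in a Hilbert space have no volume of top degree either. Their intrinsic volumes of each fixed degree are, however, defined by exhaustion with finite-dimensional convex subsets \cite{Che76}. We carry this idea over to the curved space $\PP$.

\subsection{A canonical exhaustion}
\begin{defs}
A subset $\CC$ of a metric space is \emph{convex} if any two of its points have at least one midpoint in $\CC$. It is \emph{extreme} if it contains any two points that have a midpoint in $\CC$. A \emph{face} is a non-empty closed convex extreme set.
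\end{defs}

For a convex body this is the usual notion. Theorem~\ref{t:faces} shows that the proper faces of $\PP$ are the sets $\EE_N$. Their union is dense, so the distance itself provides the exhaustion.

\subsection{A canonical measure on each face}
J.~H.~G.~Fu and T.~Wannerer \cite{FW19} study the curvature measures given by universal expressions in the Cartan forms of a Riemannian manifold. They prove that the ones invariant under all isometric immersions are exactly the series $\sum_kb_kC_k$. This invariance is what allows a curvature measure to be extended additively to polyhedra.

We also ask that a point have measure $1$ and that a Riemannian product carry the product measure. Testing on flat tori gives $b_0=1$ and $b_{j+k}=b_jb_k$. Only the Wills measures $\WW_\lambda$ remain. For a convex body $K\subset\R^n$, the total mass of $\WW_1(K)$ is the Wills functional $\int e^{-\pi\operatorname{dist}(y,K)^2}\dd y$ \cite{Had75}, the volume of $K$ blurred at unit scale.

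\subsection{The limit}
Let $\bT$ be the set of non-increasing sequences $\bs=(s_i)_i$ of non-negative numbers with sum $1$. Let $\Pi_\beta$ be the Poisson--Dirichlet law on $\bT$ \cite{Kin75}. Set
\[
\Phi(\bs,\bx):=\sum_is_i\delta_{x_i},\qquad w(r,x):=\sum_{j=0}^d\kappa_j(x)\,r^{j/2},\qquad v:=|w| .
\]

\begin{thm}[See \S\ref{ss:conv}]\label{t:limit}
The limit $\vol_\lambda$ exists and is finite for every $\lambda\ge0$. If $\beta>0$, then
\begin{equation}\label{eq:pos}
\int u\dd\vol_\lambda=\frac1{\Gamma(\beta)}\int_{\bT}\int_{M^\infty}u\big(\Phi(\bs,\bx)\big)\bigotimes_{i=1}^\infty\frac{v(\lambda^2s_i,x_i)\dd\m(x_i)}{\beta}\;\dd\Pi_\beta(\bs).
\end{equation}
If $\beta=0$, then, with $\Delta_n:=\{\bs\in(0,1]^n:\sum s_i=1\}$,
\begin{equation}\label{eq:zero}
\int u\dd\vol_\lambda=\sum_{n\ge1}\frac1{n!}\int_{\Delta_n}\int_{M^n}u\big(\Phi(\bs,\bx)\big)\prod_{i=1}^n\frac{v(\lambda^2s_i,x_i)}{s_i}\dd\m^{\otimes n}(\bx)\dd s_1\cdots\mathrm ds_{n-1}.
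\end{equation}
\end{thm}

For a surface with Gauss curvature $K$ one has $w(r,x)=K(x)/2\pi+r$. Over the unit sphere, therefore, $\vol_\lambda=\prod_i(1+2\pi\lambda^2s_i)\cdot\DF_{2\overline\m}$. Over a flat torus of area $A$, the measures with $n$ atoms have volume $(\lambda^2A)^n/(n!\,(n-1)!)$.

The signed totals $V_k$ of the measures $C_k$, that is, the intrinsic volumes, converge as well. We write $[\lambda^k]$ for the coefficient of $\lambda^k$ in a power series.

\begin{thm}[See \S\ref{ss:intr}]\label{t:intr}
For every $k\ge0$,
\begin{equation}\label{eq:intr}
\lim_{N\to\infty}N^{1-\chi}\,V_k(\EE_N)=\frac1{\Gamma(\chi+k/2)}\,[\lambda^k]\exp\sum_{j=1}^d\Gamma(j/2)\,V_j(M)\,\lambda^j .
\end{equation}
\end{thm}

\subsection{Scope}
When all $\kappa_j$ are non-negative, as for round spheres and flat tori, the absolute value in the definition of $\vol_\lambda$ is superfluous. Otherwise it is a choice, made to obtain a positive measure. We do not claim that approximations of $\PP$ by sets other than faces have the same limit.

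Among the requirements listed in \cite[\S2.1]{DS22}, we obtain closability and the Rademacher property. We do not obtain the Sobolev-to-Lipschitz property. It fails in the locally homogeneous case of (iii), because the diffusion preserves the masses of the atoms; see \cite{DS24,Pin25}.

\section{Comparison with other constructions}

\subsection{A comparison with the Dirichlet--Ferguson diffusion}
In \cite{DS22} three things are postulated: the measures are purely atomic, the atoms are placed independently, and the masses follow a Poisson--Dirichlet law. Here all three are derived. The Gauss--Bonnet measure of $\EE_N$ concentrates on singular strata, where many points coincide, and the exterior angles along these strata are the weights of Ewens' sampling formula. The parameter $\beta$, which is thought of as $\m(M)$ in \cite{DS22}, becomes the total absolute curvature of $M$. In particular, it is invariant under rescaling of $g$.

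\subsection{A comparison with the Brownian motion body}
Quantile functions identify $\PP([0,1])$ with a convex body in $L^2(0,1)$, so its intrinsic volumes are defined classically. F.~Gao and R.~A.~Vitale \cite{GV01} found that they equal $\omega_k/k!$, where $\omega_k$ is the volume of the unit $k$-ball; see also \cite{KZ16}. The proof of Theorem~\ref{t:intr} applies to $M=[0,1]$, where $\chi=V_1(M)=1$. The right-hand side of \eqref{eq:intr} is then $\pi^{k/2}/(k!\,\Gamma(1+k/2))=\omega_k/k!$. Their result is the closest precedent of ours that we know.

The link between the Wills functional and metric entropy in (ii) has known counterparts for subsets of Hilbert spaces \cite{Mou23,DGZ26}. The entropy exponent $d$ of $\PP$ goes back to B.~Kloeckner \cite{Klo12}. The functional $\ZZ$ is the one in Zador's quantization theorem \cite[Thm.~6.2]{GL00}.

\subsection{A comparison with Macdonald's formula}
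For $k=0$, Theorem~\ref{t:intr} is the asymptotic form of I.~G.~Macdonald's identity $\sum_N\chi(M^N/\mathfrak S_N)z^N=(1-z)^{-\chi}$ \cite{Mac62}. Averaging over fixed-point sets, as in Lemma~\ref{l:burn} below, is the classical route to this identity. It has been used for Chern classes of symmetric products, e.g.\ in \cite{Ohm08}. We apply it to curvature measures.

\section{Faces and curvature measures}

\subsection{The faces of $\PP$}
Let $B\subset M$ be an open or closed ball with radius below the injectivity radius. By \emph{collapsing} $B$ we mean pushing forward by the map that sends $B$ to its center and fixes all other points.

\begin{lem}\label{l:collapse}
A closed extreme set $\CC\subset\PP$ is stable under collapsing balls.
\end{lem}

\begin{proof}
Let $f\in\mathcal C^\infty(M)$ and $T_t:=\exp(t\nabla f)$. For small $|t|$ the map $T_t$ is a diffeomorphism. The method of characteristics gives a smooth solution of $\partial_tf_t+\frac12|\nabla f_t|^2=0$ with $f_0=f$ and $\partial_tT_t=\nabla f_t\circ T_t$. Hence
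\[
T_\eps\circ T_{-\eps}^{-1}=\exp(2\eps\nabla f_{-\eps}).
\]
Functions of small $\mathcal C^2$-norm are convex for the cost $\operatorname{dist}^2/2$ \cite[Thm.~13.5]{Vil09}. So for all small $\eps$ this map is optimal from every initial measure, and
\[
W_2(T_{-\eps\,\sharp}\mu,T_{\eps\,\sharp}\mu)=2\eps\|\nabla f\|_{L^2(\mu)},\qquad \mu\in\PP.
\]
Since $W_2(\mu,T_{\pm\eps\,\sharp}\mu)\le\eps\|\nabla f\|_{L^2(\mu)}$, the measure $\mu$ is a midpoint of these two. Thus $T_{\eps\,\sharp}\CC\subset\CC$.

The $n$-th iterate of $T_{t/n}$ converges to the flow of $\nabla f$ at time $t$, so this flow maps $\CC$ into itself. Take $f=h(\operatorname{dist}(p,\cdot)^2)$, with $h$ smooth, $h'<0$ on $[0,r^2)$ and $h'=0$ on $[r^2,\infty)$. As $t\to\infty$, the flow converges pointwise to the collapse of the open ball $B_r(p)$. Closed balls follow by letting the radius decrease to $r$.
\end{proof}

\begin{thm}\label{t:faces}
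The faces of $\PP$ are $\PP$ itself and the sets $\EE_N$, $N\ge1$.
\end{thm}

\begin{proof}
The set $\EE_N$ is closed. It is convex because two of its elements admit an optimal plan given by a permutation. The trajectories of an optimal transport do not meet at intermediate times \cite[Thm.~7.30]{Vil09}. So if $\mu$ is a midpoint of $\mu_0$ and $\mu_1$, both are images of $\mu$ under maps. Hence $\EE_N$ is extreme.

Conversely, let $\CC$ be a face. Let $M^n_\circ$ be the set of $n$-tuples of distinct points. It is connected if $d\ge2$ or $n\le2$. For the circle, its components are the cyclic orders.

\emph{Moving atoms.} Fix $\bs\in\Delta_n$. The set of $\bx\in M^n_\circ$ with $\Phi(\bs,\bx)\in\CC$ is relatively closed. It is also open, as one sees by collapsing small balls centered near the atoms. So if $\Phi(\bs,\bx)\in\CC$, then $\Phi(\bs,\mathbf y)\in\CC$ for every $\mathbf y$ in the closure of the component of $\bx$.

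\emph{Masses of balls.} Let
\[
G:=\{a\in[0,1]: a\delta_p+(1-a)\delta_q\in\CC\text{ for all }p,q\in M\},
\]
a closed set. We claim that
\begin{equation}\label{eq:ball}
\mu(B)\in G\quad\text{for every $\mu\in\CC$ and every small closed ball $B$.}
\end{equation}
Let $B$ have center $p$ and radius $r$. Cover $M\setminus B$ by finitely many balls of radius $r/2$ centered in $M\setminus B$; none contains $p$. Collapse $B$, and then these balls one after the other. The result is a finitely supported element of $\CC$ with mass $\mu(B)$ at $p$. Moving all its other atoms to a common point gives \eqref{eq:ball}. Moving all atoms together shows that $0,1\in G$.

\emph{Splitting atoms.} Let $\sigma\subset M$ be a geodesic segment shorter than the injectivity radius. Two measures on $\sigma$ have a unique optimal plan, the monotone one. They thus have a unique midpoint in $\PP$, which lies on $\sigma$ and whose quantile function is the mean of theirs. By convexity and induction, for each finite $A\subset G\cap(0,1)$ the face $\CC$ contains a measure on $\sigma$ whose quantile function is a step function jumping exactly at $A$.

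\emph{Conclusion.} Take $A=\{a,b\}$ with $a<b$, and apply \eqref{eq:ball} around the middle atom. This gives $b-a\in G$. Also $1-a\in G$ by definition. A closed subset of $[0,1]$ that contains $1$ and is stable under non-negative differences is either $[0,1]$ or $\{0,\frac1N,\dots,1\}$ for some $N$. By splitting and moving atoms, $\CC$ contains every finitely supported measure with masses in $G$.

If $G=[0,1]$, then $\CC=\PP$ by density. Otherwise $\EE_N\subset\CC$. In that case, by \eqref{eq:ball}, each point in the support of any $\mu\in\CC$ carries a positive multiple of $1/N$. Hence $\CC=\EE_N$.
\end{proof}

\subsection{Curvature measures of quotients}\label{ss:curv}
Let $A$ be a compact Riemannian manifold with corners, isometrically embedded in $\R^D$, and let $\mathrm{pr}$ be the nearest-point projection onto $A$. The signed measures $C_k(A)$ on $A$ are defined by the local tube formula \cite{Fed59}
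\[
\mathrm{Leb}\{y:\operatorname{dist}(y,A)\le r,\ \mathrm{pr}(y)\in E\}=\sum_k\omega_{D-k}\,r^{D-k}\,C_k(A)(E),\qquad r\text{ small}.
\]
By Weyl's principle they do not depend on the embedding; see \cite{FW19}. The measure $C_k$ is homogeneous of degree $k$ under scaling of distances. One has $\WW_\lambda(A\times A')=\WW_\lambda(A)\otimes\WW_\lambda(A')$ \cite[Thm.~5.14]{Fed59}, and $C_j(M)=\kappa_j\m$.

A \emph{Riemannian polyhedron} $X$ is a finite simplicial complex with compatible smooth metrics on its closed simplices. As in the piecewise flat case \cite{CMS84}, its curvature measures are defined by inclusion--exclusion:
\[
C_k(X):=\sum_{\sigma}C_k(\mathring\sigma),\qquad C_k(\mathring\sigma):=\sum_{\tau\subset\sigma}(-1)^{\dim\sigma-\dim\tau}C_k(\tau).
\]
Here $\sigma$ and $\tau$ run over the non-empty closed simplices. For a smoothly triangulated manifold this agrees with the previous definition. Indeed, curvature measures are additive on finite unions of sets all of whose intersections have positive reach \cite[Ch.~5]{RZ19}.

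Let a finite group $H$ act isometrically on a closed Riemannian manifold $X$. There is a smooth invariant triangulation of $X$ \cite{Ill78}. After two barycentric subdivisions, an element of $H$ that preserves a simplex fixes it pointwise, and the quotient map $q$ is simplicial and injective on each simplex \cite[\S III.1]{Bre72}. This makes $X/H$ a Riemannian polyhedron.

\begin{lem}\label{l:burn}
Let $X^h$ be the submanifold fixed by $h\in H$. Then
\[
C_k(X/H)=\frac1{\#H}\sum_{h\in H}q_\sharp C_k(X^h).
\]
In particular, $C_k(X/H)$ does not depend on the triangulation.
\end{lem}

\begin{proof}
The set $X^h$ is the subcomplex of those $\sigma$ whose stabilizer $H_\sigma$ contains $h$. Therefore $\sum_hC_k(X^h)=\sum_\sigma\#H_\sigma\cdot C_k(\mathring\sigma)$. The simplex $q(\sigma)$ has $\#H/\#H_\sigma$ preimages, and $q$ maps each of them isometrically onto it.
\end{proof}

\begin{prop}\label{p:finiteN}
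Let $c$ range over the cycles of a permutation $h$, and let $|c|$ be the length of $c$. Then
\begin{equation}\label{eq:finiteN}
\int u\dd\WW_\lambda(\EE_N)=\frac1{N!}\sum_{h\in\mathfrak S_N}\int u\Big(\sum_c\tfrac{|c|}N\delta_{x_c}\Big)\prod_cw\big(\lambda^2\tfrac{|c|}N,x_c\big)\dd\m(x_c).
\end{equation}
The same formula holds for $|\WW_\lambda(\EE_N)|$, with $v$ in place of $w$.
\end{prop}

\begin{proof}
The space $\EE_N$ is isometric to the quotient of $X=(M,\frac1Ng)^N$ by $\mathfrak S_N$. The manifold $X^h$ is isometric to $\prod_c(M,\frac{|c|}Ng)$, and $\WW_\lambda(M,sg)=w(\lambda^2s,\cdot)\,\m$. So \eqref{eq:finiteN} follows from Lemma~\ref{l:burn}.

The points $x_c$ are distinct almost everywhere. Hence the product in \eqref{eq:finiteN} is a function of the measure at which $u$ is evaluated. It is thus a density with respect to a positive measure on $\EE_N$, and the second claim follows.
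\end{proof}

We shall use the following count. Among $N$ letters, an ordered list of $n$ disjoint cycles of lengths $\ell_1,\dots,\ell_n$, leaving $\ell_0$ letters unused, can be chosen in
\begin{equation}\label{eq:count}
\frac{N!}{\ell_0!\;\ell_1\cdots\ell_n}
\end{equation}
ways.

\begin{prop}[Metric invariance]\label{p:inv}
Let $M'$ be another closed connected Riemannian manifold. An isometry from $\PP(M)$ onto $\PP(M')$ maps $\EE_N(M)$ onto $\EE_N(M')$ and preserves the measures $\WW_\lambda(\EE_N)$. It therefore preserves $\beta$ and $\vol_\lambda$.
\end{prop}

\begin{proof}
An isometry maps faces to faces. By Theorem~\ref{t:faces} the smallest face is $\EE_1$, so $\dim M'=d$. Since $\dim\EE_N=Nd$, the first claim follows.

Let $\Sigma_n\subset\EE_N$ be the set of measures with exactly $n$ atoms. It is a Riemannian manifold whose distance agrees locally with $W_2$. Let $\WW_\lambda(\Sigma_n)$ be the measure given by its Lipschitz--Killing curvatures. By \eqref{eq:finiteN} and \eqref{eq:count},
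\[
\WW_\lambda(\EE_N)=\sum_n\gamma\cdot\WW_\lambda(\Sigma_n),\qquad \gamma(\mu):=\frac1{\ell_1\cdots\ell_n},
\]
where $\ell_i/N$ are the masses of the atoms of $\mu$.

The tangent cone of $\EE_N$ at $\mu$ is $\R^{Nd}/H$, with $H=\prod_i\mathfrak S_{\ell_i}$. Finite orthogonal groups with isometric quotients are conjugate \cite[Lem.~1]{Swa02}, so the distance determines $H\subset O(Nd)$ up to conjugacy. The subspace fixed by $H$ has dimension $nd$, and $\gamma(\mu)$ is the proportion of elements of $H$ that fix no other vector. Hence the isometry preserves $\Sigma_n$ and $\gamma$. It is smooth on $\Sigma_n$ by the Myers--Steenrod theorem, so it preserves $\WW_\lambda(\Sigma_n)$. Finally, $\beta$ is the total mass of $|\WW_0(\EE_1)|$.
\end{proof}

\subsection{Intrinsic volumes}\label{ss:intr}
For $\theta\in\R$ let $a_\theta(\ell)$ be the coefficient of $z^\ell$ in $(1-z)^{-\theta}$. Then
\begin{equation}\label{eq:a}
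a_\theta(\ell)=\frac1{\ell!}\sum_{h\in\mathfrak S_\ell}\theta^{\#\text{cycles of }h},\qquad a_\theta*a_{\theta'}=a_{\theta+\theta'},\qquad \lim_{\ell\to\infty}\ell^{1-\theta}a_\theta(\ell)=\frac1{\Gamma(\theta)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:intr}]
Let $p_r(\ell):=\ell^{r-1}$ for $\ell\ge1$, and $p_r(0):=0$. Take $u=1$ in \eqref{eq:finiteN}, expand the product, and list the cycles that contribute a positive power of $\lambda$. By \eqref{eq:count} and \eqref{eq:a},
\[
V_k(\EE_N)=N^{-k/2}\sum_{n\ge0}\frac1{n!}\sum_{\substack{j_1+\dots+j_n=k\\ j_i\ge1}}\ \prod_iV_{j_i}(M)\cdot\big(a_\chi*p_{j_1/2}*\dots*p_{j_n/2}\big)(N).
\]
The sum is finite. It suffices to show that the convolution in each non-zero term equals
\[
N^{\chi+k/2-1}\Big(\frac{\prod_i\Gamma(j_i/2)}{\Gamma(\chi+k/2)}+o(1)\Big).
\]
For $\chi\ge0$ this is the convergence of Riemann sums to Dirichlet's integral. If $\chi<0$, then $d$ and all $j_i$ are even. The generating function of the convolution is then $Q(z)(1-z)^{-\chi-k/2}$, where $Q$ is a polynomial with $Q(1)=\prod_i\Gamma(j_i/2)$. The claim follows from \eqref{eq:a}.
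\end{proof}

\section{The volume measure}

\subsection{Convergence}\label{ss:conv}
\begin{proof}[Proof of Theorem~\ref{t:limit}]
Fix $u\in\mathcal C(\PP)$ with $|u|\le1$. For $s,s'\in[0,1]$,
\begin{equation}\label{eq:holder}
|v(\lambda^2s,x)-v(\lambda^2s',x)|\le C\,|\sqrt s-\sqrt{s'}|,
\end{equation}
where $C$ is locally bounded in $\lambda$. We use the sums $T_n(N)$ estimated in Lemma~\ref{l:T}.

\emph{The case $\beta>0$.} Let $\nu_s:=\beta^{-1}v(\lambda^2s,\cdot)\,\m$, so that $\nu_0$ is a probability measure. Let $\bT'$ be the set of $\bs\in\bT$ with $\sum\sqrt{s_i}<\infty$, with the distance $\sum|\sqrt{s_i}-\sqrt{s_i'}|$. For $\bs\in\bT'$, the product $\nu_\bs:=\bigotimes_i\nu_{s_i}$ is a finite measure by \eqref{eq:holder}. Changing one factor at a time gives
\[
\|\nu_\bs-\nu_{\bs'}\|_{\mathrm{TV}}\le C\,e^{C\sum(\sqrt{s_i}+\sqrt{s_i'})}\sum_i\big|\sqrt{s_i}-\sqrt{s_i'}\big| .
\]
Also $\|\Phi(\bs,\bx)-\Phi(\bs',\bx)\|_{\mathrm{TV}}\le\sum|s_i-s_i'|$. Hence
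\[
K(\bs):=\int u\big(\Phi(\bs,\bx)\big)\dd\nu_\bs(\bx)
\]
is continuous on $\bT'$, and $|K(\bs)|\le\prod_i(1+C\sqrt{s_i})$.

Draw $h\in\mathfrak S_N$ from the Ewens law, that is, with probability proportional to $\beta^{\#\text{cycles}}$. Let $\bs^N\in\bT'$ list its cycle lengths, divided by $N$ and padded with zeros. By Proposition~\ref{p:finiteN},
\[
\int u\dd|\WW_\lambda(\EE_N)|=a_\beta(N)\;\mathbf E\,K(\bs^N).
\]
For every $R>0$, \eqref{eq:count}, \eqref{eq:a} and Lemma~\ref{l:T} give
\begin{equation}\label{eq:ui}
\sup_N\mathbf E\prod_i\big(1+R\,(s^N_i)^{1/4}\big)=\sup_N\frac1{a_\beta(N)}\sum_{n\ge0}\frac{(\beta R)^n}{n!}\,T_n(N)<\infty .
\end{equation}
Thus $K(\bs^N)$ is bounded in $L^2$. The set $\{\sum s_i^{1/4}\le R\}$ is compact in $\bT'$, because $s_i\le(R/i)^4$ on it. So \eqref{eq:ui} also shows that $(\bs^N)_N$ is tight in $\bT'$.

The finite-dimensional marginals of $\bs^N$ converge to those of $\Pi_\beta$; see \cite{ABT03}. Therefore $\bs^N$ converges in law to $\Pi_\beta$ in $\bT'$, and $\mathbf EK(\bs^N)\to\int K\dd\Pi_\beta$. Together with \eqref{eq:a}, this proves \eqref{eq:pos}.

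\emph{The case $\beta=0$.} Let $G_n(\bs)$ be the integral over $M^n$ in \eqref{eq:zero}. It is continuous on $\Delta_n$. Since $v(0,\cdot)=0$, \eqref{eq:holder} gives $|G_n(\bs)|\le C^n\prod s_i^{-1/2}$. By Proposition~\ref{p:finiteN} and \eqref{eq:count},
\[
N\int u\dd|\WW_\lambda(\EE_N)|=\sum_{n\ge1}\frac1{n!}\,N^{1-n}\sum_{\substack{\ell_1+\dots+\ell_n=N\\ \ell_i\ge1}}G_n(\ell_1/N,\dots,\ell_n/N).
\]
The $n$-th term is bounded by $C^nNT_n(N)/n!$, which is summable in $n$ uniformly in $N$. The part of it in which some $\ell_i\le\delta N$ is bounded by $\delta^{1/4}C^nNT_n(N)/n!$. The remaining part is a Riemann sum of a uniformly continuous function. Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:zero}.
\end{proof}

By \eqref{eq:ui} and Fatou's lemma, $\prod_i(1+C\sqrt{s_i})$ is $\Pi_\beta$-integrable. Dominated convergence in \eqref{eq:pos} and \eqref{eq:zero} then shows that $\lambda\mapsto\vol_\lambda$ is narrowly continuous.

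Let $\overline\nu_s$ be the normalization of $v(\lambda^2s,\cdot)\,\m$, or $\overline\m$ if that measure is zero. In both cases there is a finite measure $\pi$ on $\bT$ such that
\begin{equation}\label{eq:disint}
\vol_\lambda=\Phi_\sharp\Big(\pi(\mathrm d\bs)\bigotimes_i\overline\nu_{s_i}(\mathrm dx_i)\Big).
\end{equation}

\begin{proof}[Proof of assertion (i)]
For each $x$, the function $w(\cdot,x)$ is a monic polynomial of degree $d$ in $\sqrt r$. Hence the sets $\{v(r,\cdot)=0\}$, $r>0$, cover each point at most $d$ times. All but countably many of them are thus $\m$-negligible.

Let $\beta>0$. The coordinates of $\Pi_\beta$ have no atoms. So for $\Pi_\beta$-a.e.\ $\bs$, every $\nu_{s_i}$ is equivalent to $\m$, and the absolutely convergent product $\prod_i\nu_{s_i}(M)$ is positive. Therefore $\pi$ is equivalent to $\Pi_\beta$. If $\beta=0$, the restriction of $\pi$ to sequences with $n$ positive terms is equivalent to Lebesgue measure, for each $n$.

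In either case $\pi$ has full support in $(\bT,\ell^1)$, and for $\pi$-a.e.\ $\bs$ every $\overline\nu_{s_i}$ has full support. By \eqref{eq:disint}, $\vol_\lambda$ charges every neighborhood of every finitely supported measure. It thus has full support.

Suppose that $\kappa_0\ne0$ a.e. For $\bs\in\bT'$, \eqref{eq:holder} shows that $\sum_i\big|v(\lambda^2s_i,x_i)/|\kappa_0(x_i)|-1\big|$ is $\nu_0^{\otimes\infty}$-integrable. The product of these ratios therefore converges a.e., and its limit is positive for $\Pi_\beta$-a.e.\ $\bs$. It also converges in $L^1$, by the total variation bound above. Since $\DF_{|\kappa_0|\m}=\Phi_\sharp(\Pi_\beta\otimes\nu_0^{\otimes\infty})$,
\[
\frac{\mathrm d\vol_\lambda}{\mathrm d\DF_{|\kappa_0|\m}}(\mu)=\frac1{\Gamma(\beta)}\prod_{x:\,\mu\{x\}>0}\frac{v(\lambda^2\mu\{x\},x)}{|\kappa_0(x)|}>0\quad\text{a.e.}
\]
The statement for $\kappa_0\equiv0$ is contained in \eqref{eq:zero}. The formula for $\vol_0$ is \eqref{eq:pos} with $\lambda=0$.
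\end{proof}

\subsection{The Weyl law}
We treat all values of $\lambda$ at once by letting the total mass vary. For a finite measure $\eta$ on $M$, write $\eta f:=\int f\dd\eta$ and $\|\eta\|:=\eta(M)$. Define a measure $\bL$ on the cone of finite measures by
\[
\int F\dd\bL:=\mathbf 1_{\{\beta=0\}}F(0)+\int_0^\infty t^{\beta-1}\int F(t\mu)\dd\vol_{\sqrt t}(\mu)\dd t .
\]
In this subsection $f$ always denotes a positive continuous function on $M$.

\begin{lem}\label{l:laplace}
One has $\int e^{-\eta f}\dd\bL(\eta)=e^{\Lambda(f)}$, where
\[
\Lambda(f):=\int_M\int_0^\infty\big(e^{-rf(x)}v(r,x)-e^{-r}v(0,x)\big)\frac{\mathrm dr}r\dd\m(x).
\]
The probability measure $\mathbf P_f:=e^{-\eta f-\Lambda(f)}\bL$ is the law of $\sum r_i\delta_{x_i}$, where $(r_i,x_i)_i$ is a Poisson process with intensity $e^{-rf(x)}v(r,x)\,r^{-1}\mathrm dr\dd\m(x)$. For all $t>0$ and bounded Borel $u$,
\begin{equation}\label{eq:mecke}
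t^\beta\!\int u\dd\vol_{\sqrt t}=\int_{\{\|\eta\|<t\}}\int_Mu\Big(\frac{\eta+(t-\|\eta\|)\delta_x}t\Big)\,v(t-\|\eta\|,x)\dd\m(x)\dd\bL(\eta).
\end{equation}
\end{lem}

\begin{proof}
If $\beta=0$, substitute $r_i=ts_i$ in \eqref{eq:zero} and sum the exponential series.

Let $\beta>0$. If $t$ has the Gamma law with shape $\beta$ and $\bs\sim\Pi_\beta$ is independent of it, then the points $r_i=ts_i$ form a Poisson process with intensity $\beta e^{-r}r^{-1}\mathrm dr$ \cite{Kin75}. By \eqref{eq:pos},
\[
\int e^{-\eta f}\dd\bL=\mathbf E\prod_i\phi(r_i),\qquad \phi(r):=\frac{e^r}\beta\int_Me^{-rf}v(r,\cdot)\dd\m .
\]
By the exponential formula for Poisson processes, the logarithm of this expectation is $\int(\phi-1)\,\beta e^{-r}r^{-1}\mathrm dr=\Lambda(f)$. The integral converges absolutely by \eqref{eq:holder}.

The Laplace functional of $\mathbf P_f$ is $h\mapsto e^{\Lambda(f+h)-\Lambda(f)}$, which identifies $\mathbf P_f$. Mecke's formula \cite[Thm.~4.1]{LP18}, applied under $\mathbf P_f$ to $e^{\eta f}F(\eta)$, gives
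\[
\int\|\eta\|F(\eta)\dd\bL(\eta)=\int\!\int_M\int_0^\infty F(\eta+r\delta_x)\,v(r,x)\dd r\dd\m(x)\dd\bL(\eta).
\]
Disintegrating with respect to the total mass yields \eqref{eq:mecke} for a.e.\ $t$. For continuous $u$, both sides of \eqref{eq:mecke} are continuous in $t$. So it holds for every $t$, as an identity between measures.
\end{proof}

Set $J(f):=\Gamma(d/2)\int f^{-d/2}\dd\m$. For $\rho\ge0$ one has $\inf_{y>0}\big(\rho y+\Gamma(d/2)y^{-d/2}\big)=c_d\,\rho^{d/(d+2)}$. It follows that
\begin{equation}\label{eq:var}
c_d\,\ZZ(\mu)=\inf_f\big(\mu f+J(f)\big).
\end{equation}
Indeed, $\le$ is immediate. For $\ge$, take the pointwise minimizer over $[1/R,R]$, and redefine it as $1/R$ on an $\m$-null set carrying the singular part of $\mu$. Approximate it by continuous functions with the same bounds in $L^1(\mu+\m)$, and let $R\to\infty$. By \eqref{eq:var}, $\ZZ$ is concave and upper semicontinuous.

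\begin{thm}\label{t:weyl}
Let $\tau:=\lambda^{2d/(d+2)}$. For closed $F\subset\PP$ and open $O\subset\PP$,
\[
\limsup_{\lambda\to\infty}\frac{\log\vol_\lambda(F)}\tau\le c_d\sup_F\ZZ,\qquad
\liminf_{\lambda\to\infty}\frac{\log\vol_\lambda(O)}\tau\ge c_d\sup_O\ZZ .
\]
\end{thm}

\begin{proof}
Put $t:=\lambda^2$ and $z:=\tau/t$, so that $z^{-d/2}=\tau$ and $z^{-1-d/2}=t$. Uniformly in $x$, one has $v(r,x)=r^{d/2}(1+o(1))$ as $r\to\infty$. Hence
\begin{equation}\label{eq:asym}
\Lambda(zf)=\tau\,\big(J(f)+o(1)\big).
\end{equation}
For $h\in\mathcal C(M)$, the variable $\eta h$ has mean $\iint h\,e^{-rzf}v\dd r\dd\m$ under $\mathbf P_{zf}$. Its variance is $\iint h^2\,r\,e^{-rzf}v\dd r\dd\m=O(t^2/\tau)$. Therefore
\begin{equation}\label{eq:lln}
\eta/t\longrightarrow\Gamma(1+d/2)\,f^{-1-d/2}\,\m\qquad\text{narrowly, in $\mathbf P_{zf}$-probability.}
\end{equation}

\emph{Upper bound.} Let $a>c_d\sup_F\ZZ$. By \eqref{eq:var} and compactness, $F$ is covered by finitely many sets $U_f:=\{\mu:\mu f+J(f)<a\}$. The argument of $u$ in \eqref{eq:mecke} dominates $\eta/t$. So for $t\ge1$,
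\[
\vol_\lambda(U_f)\le Ct^{d/2}\,\bL\big\{\eta f\le t(a-J(f))\big\}\le Ct^{d/2}\,e^{\tau(a-J(f))+\Lambda(zf)} .
\]
By \eqref{eq:asym}, the right-hand side is $e^{\tau(a+o(1))}$.

\emph{Lower bound.} First let $\mu=\rho\,\m\in O$, with $\rho$ positive and continuous. Choose $\eps>0$ so small that $(1-\eps)\mu+\eps\delta_x\in O$ for all $x$. Choose $f$ so that the limit in \eqref{eq:lln} is $(1-\eps)\mu$. This $f$ is the pointwise minimizer for the density $(1-\eps)\rho$.

Fix $\delta>0$. With $\mathbf P_{zf}$-probability tending to one, we have $t-\|\eta\|\ge\eps t/2$ and $z\,\eta f\ge\tau((1-\eps)\mu f-\delta)$, and the argument of $u$ in \eqref{eq:mecke} lies in $O$ for all $x$. On this event $v(t-\|\eta\|,\cdot)\ge1$, if $t$ is large. Since $\bL=e^{z\eta f+\Lambda(zf)}\mathbf P_{zf}$, \eqref{eq:mecke} gives
\[
\liminf_{\lambda\to\infty}\frac{\log\vol_\lambda(O)}\tau\ge(1-\eps)\mu f+J(f)-\delta=c_d(1-\eps)^{\frac d{d+2}}\ZZ(\mu)-\delta .
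\]
Now let $\eps,\delta\to0$.

For a general $\mu\in O$, apply this to the heat flow $H_s\mu$ with $s$ small. Its density is at least $H_s\rho$, and $H_s\rho\to\rho$ in $L^1(\m)$. Hence $\liminf_{s\to0}\ZZ(H_s\mu)\ge\ZZ(\mu)$.
\end{proof}

\begin{proof}[Proof of assertion (ii)]
Let $B$ be an open ball with center $\mu_0$, and let $\mu\in\overline B$. By convexity of $W_2^2$, the measure $(1-\eps)\mu+\eps\mu_0$ lies in $B$. By concavity, $\ZZ$ is at least $(1-\eps)\ZZ(\mu)$ there. So $\sup_B\ZZ=\sup_{\overline B}\ZZ=:S>0$, and Theorem~\ref{t:weyl} gives the limit.

By Proposition~\ref{p:entropy}, $\log\mathcal N(B,\eps)$ is comparable to $S^{1+d/2}\eps^{-d}$ for small $\eps$, with constants depending on $d$ only. Adding $\lambda^2\eps^2$ and minimizing over $\eps$ gives a quantity comparable to $S\lambda^{2d/(d+2)}$, for large $\lambda$.
\end{proof}

\section{The associated process}

Let $\mathfrak Z$ be the algebra of cylinder functions $u(\mu)=F(\mu f_1,\dots,\mu f_k)$, with $F$ and $f_j$ smooth. Otto's gradient is $\grad u(\mu)=\sum_j\partial_jF\,\nabla f_j$, and its norm is that of $L^2(\mu)$. For $\lambda>0$ set
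\[
\mathcal E(u):=\frac12\int_\PP\|\grad u(\mu)\|^2\dd\vol_\lambda(\mu),\qquad u\in\mathfrak Z .
\]
The next theorem is assertion (iii). Once \eqref{eq:disint} is known, it follows from a standard superposition argument and from the results of \cite{FSS23,DS24}.

\begin{thm}
The form $(\mathcal E,\mathfrak Z)$ is closable in $L^2(\vol_\lambda)$. Its closure is a regular, strongly local, conservative Dirichlet form, and it is the Cheeger energy of $(\PP,W_2,\vol_\lambda)$. Every Lipschitz function $u$ belongs to its domain, with $\|\grad u\|\le\operatorname{Lip}u$ a.e.

Suppose that $M$ is locally homogeneous and $\chi\ne0$. Then the form is properly associated with the Dirichlet--Ferguson diffusion
\[
t\longmapsto\sum_is_i\,\delta_{X^i_{t/s_i}},
\]
where the $X^i$ are independent Brownian motions on $M$. Under $\vol_\lambda$, the law of the masses $\bs$ is equivalent to $\Pi_{|\chi|}$.
\end{thm}

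\begin{proof}
\emph{Closability.} For $u\in\mathfrak Z$, the function $U:=u\circ\Phi$ is smooth in each $x_i$, and $\nabla_{x_i}U=s_i\,\grad u(\mu)(x_i)$. Thus
\[
\|\grad u\|^2\circ\Phi=\sum_{i:\,s_i>0}s_i^{-1}|\nabla_{x_i}U|^2 .
\]
Let $(u_n)_n$ be $\mathcal E$-Cauchy, with $u_n\to0$ in $L^2$. Then $(s_i^{-1/2}\nabla_{x_i}U_n)_i$ converges to some $(G_i)_i$, in $L^2$ of the measure on $\bT\times M^\infty$ appearing in \eqref{eq:disint}.

Fix $i$. Along a subsequence, and for a.e.\ $\bs$ with $s_i>0$ and a.e.\ $(x_j)_{j\ne i}$, we have $U_n\to0$ and $\nabla_{x_i}U_n\to\sqrt{s_i}\,G_i$ in $L^2(\overline\nu_{s_i})$. The measure $\overline\nu_{s_i}$ has a continuous density. On the open set where this density is positive, both limits hold in $L^2_{\mathrm{loc}}(\m)$, hence in the sense of distributions. So $G_i=0$ a.e., and $\mathcal E(u_n)\to0$.

\emph{The closure.} The chain rule on $\mathfrak Z$ gives the Markov property and strong locality. Regularity follows from the Stone--Weierstrass theorem, since $\PP$ is compact and $\vol_\lambda$ has full support. The form is conservative because $\mathcal E(1)=0$. It is therefore associated with a diffusion with infinite lifetime \cite[Thm.~7.2.2]{FOT11}.

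We use the theorem of M.~Fornasier, G.~Savar\'e and G.~E.~Sodini \cite{FSS23}, valid for every finite measure on $\PP$. It states that each $u$ of finite Cheeger energy is an $L^2$-limit of cylinder functions $u_n$ such that $\|\grad u_n\|$ converges in $L^2$ to the minimal relaxed gradient of $u$. So the Cheeger energy is the relaxation of $\mathcal E$, which by closability is its closure. For Lipschitz $u$ the minimal relaxed gradient is at most $\operatorname{Lip}u$. Since $\grad u_n\to\grad u$ weakly, $\|\grad u\|\le\operatorname{Lip}u$ a.e.

\emph{Identification.} If $M$ is locally homogeneous, all $\kappa_j$ are constant. Then $\beta=|\chi|$ and $\overline\nu_s=\overline\m$. If $\chi\neq0$, then $d\ge2$, and $\vol_\lambda=\Phi_\sharp(\pi\otimes\overline\m^{\otimes\infty})$ with $\pi$ equivalent to $\Pi_{|\chi|}$. For every reference measure of this product form, the closure of $\mathcal E$ is properly associated with the displayed process \cite[Thm.~1.6]{DS24}.
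\end{proof}

\section{Appendix}

\subsection{A bound for short cycles}
\begin{lem}\label{l:T}
There is $c=c(\beta)$ such that, for all $n\ge0$ and $N\ge1$,
\[
T_n(N):=\sum_{\substack{\ell_0+\dots+\ell_n=N\\ \ell_0\ge0,\ \ell_1,\dots,\ell_n\ge1}}a_\beta(\ell_0)\prod_{i=1}^n\frac1{\ell_i}\Big(\frac{\ell_i}N\Big)^{1/4}\le c^{\,n+1}N^{\beta-1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:a}, $\ell^{-3/4}\le C\,a_{1/4}(\ell)$ for $\ell\ge1$. Hence $T_n(N)\le C^nN^{-n/4}a_{\beta+n/4}(N)$. For $\theta\ge0$,
\[
a_\theta(N)=\frac\theta N\prod_{j=1}^{N-1}\Big(1+\frac\theta j\Big)\le\theta e^\theta N^{\theta-1}.\qedhere
\]
\end{proof}

\subsection{Metric entropy}
\begin{prop}\label{p:entropy}
There is $C_d$, depending on $d$ only, such that for non-empty closed $F\subset\PP$ and open $O\subset\PP$,
\begin{align*}
\limsup_{\eps\to0}\eps^d\log\mathcal N(F,\eps)&\le C_d\,\big(\textstyle\sup_F\ZZ\big)^{1+d/2},\\
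\liminf_{\eps\to0}\eps^d\log\mathcal N(O,\eps)&\ge C_d^{-1}\big(\textstyle\sup_O\ZZ\big)^{1+d/2}.
\end{align*}
\end{prop}

\begin{proof}
Constants $c,C$ depend on $d$ only. Let $h$ be so small that balls of radius $Ch$ are $2$-bi-Lipschitz to Euclidean balls. A maximal $h$-separated set $(p_j)_j$ gives a Borel partition $(A_j)_j$ of $M$ with $B_{h/2}(p_j)\subset A_j\subset\overline B_h(p_j)$.

For $\mu\in\PP$ put $m_j:=\mu(A_j)$. Let $\mu^h$ be the measure with mass $m_j$ and constant density on each $A_j$. Then $W_2(\mu,\mu^h)\le2h$, and
\[
c\,\ZZ(\mu^h)\le z(\mu):=\sum_jz_j\le C\,\ZZ(\mu^h),\qquad z_j:=(m_jh^2)^{\frac d{d+2}} .
\]
By Jensen's inequality, $\ZZ(\mu^h)\ge\ZZ(\mu)$. By upper semicontinuity and compactness,
\begin{equation}\label{eq:usc}
\limsup_{h\to0}\,\sup_{\mu\in F}\ZZ(\mu^h)\le\sup_F\ZZ .
\end{equation}

\emph{Upper bound.} Take a Peano curve $\gamma_j\colon[0,1]\to M$ whose image contains $A_j$, with $\operatorname{dist}(\gamma_j(a),\gamma_j(b))\le Ch|a-b|^{1/d}$. Every probability measure on $A_j$ is the law of $\gamma_j\circ X$ for some non-decreasing $X\colon[0,1]\to[0,1]$. The $W_2$-distance between the laws given by $X$ and $Y$ is at most $Ch\|X-Y\|_{L^2}^{1/d}$. For every $n\ge1$, the non-decreasing functions have a $1/n$-net in $L^2$ with at most $e^{Cn}$ elements \cite[Thm.~2.7.5]{VW96}. So $\PP(A_j)$ has a $Chn^{-1/d}$-net of that size.

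Let $\bar z:=\sup_Fz$. Given $n$ and $\mu\in F$, approximate the normalized restriction of $\mu$ to $A_j$ using the net with parameter $n_j:=1+\lfloor nz_j/\bar z\rfloor$. The total squared error is at most
\[
C\sum_jm_jh^2n_j^{-2/d}\le C\,\bar z^{\,1+2/d}n^{-2/d}.
\]
Rounding the probability vector $(m_j)_j$ to multiples of $n^{-3}$ adds a squared error $O(n^{-3})$. For fixed $h$, the numbers $n_j$ and the rounded masses take polynomially many values in $n$. Hence $F$ has a $C\bar z^{\,1/2+1/d}n^{-1/d}$-net with $e^{Cn+O(\log n)}$ elements. Let $n\to\infty$, then let $h\to0$ and use \eqref{eq:usc}.

\emph{Lower bound.} Let $\mu\in O$, and take $h$ so small that the closed $2h$-ball about $\mu$ lies in $O$. For each $j$ with $m_j>0$, set $n_j:=\lceil nz_j/z(\mu)\rceil$ and $r_j:=chn_j^{-1/d}$. Choose $n_j$ points of $B_{h/4}(p_j)$ that are $r_j$-separated, and give each a twin at distance $r_j/10$. Put mass $m_j/n_j$ on one member of each pair. This yields $2^{n'}$ measures in $O$, where $n':=\sum n_j\ge n$.

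If two of these measures differ at a pair in $A_j$, then the atom of one is at distance at least $r_j/10$ from the support of the other. For large $n$, each such pair thus contributes at least
\[
\frac{m_j}{n_j}\Big(\frac{r_j}{10}\Big)^2\ge c\,\Big(\frac{z(\mu)}n\Big)^{1+2/d}
\]
to their squared distance. By the Gilbert--Varshamov bound, at least $e^{n/8}$ of the measures differ pairwise at $n/4$ pairs or more. They are $c\,z(\mu)^{1/2+1/d}n^{-1/d}$-separated. Since $z(\mu)\ge c\,\ZZ(\mu)$, the claim follows.
\end{proof}

\end{document}
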